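\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{rmk}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Bernoulli frame flows]{Smooth Riemannian metrics with Bernoulli frame flow on products of spheres and on all closed orientable three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

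\begin{abstract}
We show that every product of spheres of total dimension at least three, and every closed orientable three-manifold, carries a smooth Riemannian metric whose frame flow is Bernoulli. The Dirac operators of these metrics are therefore quantum ergodic.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n$, and let $FM$ be its bundle of positively oriented orthonormal frames. The \emph{frame flow} $\{\Phi_t\}_{t\in\RR}$ moves the first vector of a frame by the geodesic flow $\{\varphi_t\}_{t\in\RR}$ and carries the other vectors along by parallel transport. Keeping only the first vector makes $FM$ a principal bundle over $T^1M$ with group $G=\SO(n-1)$. The frame flow commutes with $G$ and preserves the measure that is locally the product of Liouville and Haar measure. All ergodic properties below refer to this measure. For $n=2$ the two flows coincide, so we assume $n\geq 3$.

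Ergodicity of the frame flow has mostly been studied in negative curvature. There the geodesic flow is always ergodic, but the frame flow need not be: on a K\"ahler manifold the complex structure produces first integrals. Brin \cite{Bri75} showed that the frame flow is ergodic for an open and dense set of negatively curved metrics. Brin and Gromov \cite{BrG80} proved it for all such metrics when $n$ is odd and $n\neq7$. The other dimensions were treated under pinching assumptions in \cite{BK84,BuP03,CLMS24}, and a recent preprint of Zhang and Zhang \cite{ZZ26} covers all strictly $1/4$-pinched metrics. Constantine \cite{Con08} carried Brin's transitivity group over to rank one manifolds of nonpositive curvature. All of these manifolds are aspherical, which leads to the following question.

\begin{question}\label{Q:frame}
Which closed orientable manifolds carry a metric with ergodic frame flow? Does the sphere $S^n$?
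\end{question}

The corresponding question for geodesic flows is \cite[Question 0.1]{BG94}. Donnay \cite{Don88} and Burns and Gerber \cite{BG89} constructed ergodic geodesic flows on $S^2$ by confining the positive curvature to rotationally symmetric caps. Caps were then used by Katok and Burns \cite{KB94} on all closed three-manifolds, by Burns and Gerber \cite{BG94} on products whose factors have dimension at most three, and by Burns, Gedeon and Ruan \cite{BGR26} on all products of spheres. These geodesic flows are Bernoulli, but they are only nonuniformly hyperbolic. An invariant function of the frame flow is then a priori only measurable, whereas the topological and analytic arguments of \cite{BrG80,CLMS24} rest on its continuity or smoothness. As far as we know, no ergodic frame flow has been exhibited on a simply connected closed manifold of dimension at least three.

We answer Question \ref{Q:frame} completely in dimension three, and for spheres and their products in every dimension. The first part of the question remains open for general manifolds of dimension at least four.

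\begin{thm}\label{thm:main}
Let $M$ be either
\begin{enumerate}
\item a product $S^{k_1}\times\dots\times S^{k_q}$ with all $k_j\geq1$ and $k_1+\dots+k_q\geq3$, or
\item a closed, connected, orientable three-manifold.
\end{enumerate}
Then there is a smooth Riemannian metric on $M$ with Bernoulli frame flow.
\end{thm}

Jakobson and Strohmaier \cite{JS07} showed that ergodicity of the frame flow implies quantum ergodicity for spinors and for differential forms. The manifolds of Theorem \ref{thm:main} are spin, so \cite[Theorem 1.1]{JS07} gives the following.

\begin{cor}
Give $M$ the metric of Theorem \ref{thm:main} and any spin structure. Let $(\phi_j)$ be an orthonormal basis of eigenspinors for the positive spectral subspace of the Dirac operator, ordered by eigenvalue. Along a subsequence of density one,
$$\langle\phi_j,A\phi_j\rangle\longrightarrow 2^{-\lfloor n/2\rfloor}\int_{T^1M}\mathrm{tr}\big((1+\mathrm{cl}(v))\,\sigma_A(v)\big)\,dv$$
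for every classical pseudodifferential operator $A$ of order zero. Here $\sigma_A$ is the principal symbol, $\mathrm{cl}(v)$ is self-adjoint Clifford multiplication and $dv$ is normalized Liouville measure.
\end{cor}

In the same way, \cite[Theorems 1.2 and 1.3]{JS07} apply to the coclosed eigenforms of these metrics. In dimension three this includes the eigenfields of curl.

\subsection*{Outline of the proof and plan of the paper}
Consider first a flat three-torus containing two disjoint tubes, one parallel to the $x_3$-axis and one parallel to the $x_1$-axis. Each tube is the product of a circle and a disc, and each disc contains a cap bounded by a closed geodesic. Parallel transport through the first tube is the rotation about the $x_3$-axis that takes the incoming velocity to the outgoing velocity. The same holds for the second tube and the $x_1$-axis.

A geodesic aimed almost exactly at the boundary of a cap winds around it for a long time. An arbitrarily small change of aim then produces any rotation we like. We can therefore build pseudo-orbits, with arbitrarily small jumps, that alternate between the two tubes and realize a prescribed product of small rotations about the two axes. These rotations generate $\SO(3)$. So there are closed pseudo-orbits that return with the same velocity and with the normal plane turned by any angle.

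In dimension $n$ we use the metric of \cite{BGR26}, which comes from a torus with a family of tubes for each coordinate plane $(x_i,x_{i+1})$. The tubes with $i$ odd cross each other in one product region, and those with $i$ even cross in another. These two regions take the place of the two tubes. Travelling back and forth between them, we obtain every element of $\SO(n-1)$.

The pseudo-orbits follow a set of measure zero, and their lengths tend to infinity as their jumps shrink. The main issue is to show that they nevertheless constrain a measurable eigenfunction. For this we prove a shadowing lemma whose constants do not depend on the lengths of the geodesic segments, nor on where the segments go between their endpoints. It allows us to splice a pseudo-orbit between a typical past and a typical future and then to run Hopf's argument. The resulting criterion is a nonuniform relative of Brin's transitivity group \cite{Bri75,Bri82} and of Parry's use of homoclinic orbits in Liv\v{s}ic theory \cite{Par99}.

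The paper proceeds as follows.
\begin{enumerate}
\item Section \ref{sect:review} recalls what we need from \cite{BG94} and from Pesin theory.
\item Section \ref{sect:criterion} proves the criterion, Theorem \ref{thm:criterion}.
\item Section \ref{sect:spheres} applies it to products of spheres of dimension at least four.
\item Section \ref{sect:three} treats all closed orientable three-manifolds and completes the proof of Theorem \ref{thm:main}.
\item Appendix \ref{app} contains the proofs of the two lemmas on shadowing.
\end{enumerate}

\section{Nearly nonpositive curvature and nonuniform hyperbolicity}\label{sect:review}

\subsection{Caps}
\begin{dfn}[Caps and nearly nonpositive curvature, {\cite[Section 5]{BG94}}]\label{dfn:caps}
A \emph{cap} is a rotationally symmetric Riemannian disc with geodesic boundary, whose curvature is positive inside, zero on the boundary and nonincreasing along radii. An \emph{extended cap} is a larger rotationally symmetric open disc that is negatively curved outside the closed cap.

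A Riemannian manifold $M$ is \emph{nearly nonpositively curved} if it is covered by open sets that split as Riemannian products of extended caps and nonpositively curved manifolds. We write $M_-$ for the set of points of $M$ that have a nonpositively curved neighborhood.
\end{dfn}

Extended caps exist; see \cite[Proposition 2.1]{BG89} or \cite[Appendix B]{BGR26}.

\begin{thm}[{\cite[Fundamental Lemma 5.12, Theorem 5.17 and Lemma 5.18]{BG94}}]\label{thm:BG}
Let $M$ be closed and nearly nonpositively curved.
\begin{enumerate}
\item Let $Y$ be a Jacobi field along a geodesic $\gamma$. If $t_1\leq t_2$ and $\gamma(t_1),\gamma(t_2)\in M_-$, then $\langle Y,Y'\rangle(t_1)\leq\langle Y,Y'\rangle(t_2)$.
\item Consider the unit vectors whose geodesics pass through a point at which all sectional curvatures are negative. If they form a connected set of full measure, then the geodesic flow is Bernoulli.
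\end{enumerate}
\end{thm}

\begin{rmk}
Burns and Gerber attach to each Jacobi field a nondecreasing function of time, which equals $\langle Y,Y'\rangle$ over $M_-$. This gives (1). Their Theorem 5.17 asks that the rank one unit vectors form a connected set of full measure. The vectors in (2) have rank one and are dense, so (2) is a special case.
\end{rmk}

\subsection{Stable manifolds}
For $v\in T^1M$, let $W^{cs}(v)$ be the set of $y$ such that, for some $a\in\RR$, the distance $d(\varphi_{t+a}y,\varphi_tv)$ tends to zero exponentially as $t\to+\infty$. Define $W^{cu}(v)$ in the same way with $t\to-\infty$.

\begin{fact}[Pesin \cite{Pes77}; see also {\cite[Chapters 7 and 8]{BP07}}]\label{fact:Pesin}
Suppose that the geodesic flow has $n-1$ positive and $n-1$ negative Lyapunov exponents almost everywhere.
\begin{enumerate}
\item For almost every $v$, the sets $W^{cs}(v)$ and $W^{cu}(v)$ are immersed $n$-dimensional submanifolds. Modulo the flow direction, their tangent vectors shrink to zero as $t\to+\infty$ and $t\to-\infty$ respectively.
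\item Let $Z\subset T^1M$ be an invariant null set. For almost every $v^-$, and then for almost every $v^+$, no point of $Z$ is a transverse intersection point of $W^{cu}(v^-)$ and $W^{cs}(v^+)$.
\end{enumerate}
\end{fact}

\begin{rmk}
Part (2) is absolute continuity, used twice. For almost every $v^-$, the set $Z$ is null in $W^{cu}(v^-)$. The center-stable manifolds that cross $W^{cu}(v^-)$ transversally at points of this null subset then fill a null subset of $T^1M$.
\end{rmk}

\section{A criterion for the Bernoulli property of frame flow}\label{sect:criterion}
In this section $M$ is closed, connected, oriented and nearly nonpositively curved, and $m=n-1$. We give $T^1M$ the Sasaki metric and write $\gamma_v$ for the geodesic with initial vector $v$.

\subsection{Regular vectors and shadowing}\label{subsect:shadowing}
\begin{dfn}[Regular vectors]
A vector $w\in T^1M$ is \emph{regular} if there is $T_w>0$ such that $\gamma_w(\pm T_w)\in M_-$ and
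$$\langle Y,Y'\rangle(-T_w)<\langle Y,Y'\rangle(T_w)$$
for every nonzero Jacobi field $Y$ perpendicular to $\gamma_w$. We fix one such $T_w$.
\end{dfn}

For a tangent vector $\zeta$ to $T^1M$, let $Y$ be the perpendicular part of the associated Jacobi field and put $Q_t(\zeta)=\langle Y,Y'\rangle(t)$. On any hyperplane transverse to the flow, $Q_t$ is a quadratic form of signature $(m,m)$.

Let $w$ be regular and let $\Sigma_w$ be a small hypersurface through $w$ transverse to the flow. On $T_w\Sigma_w$, the form $q=\frac12(Q_{-T_w}+Q_{T_w})$ lies strictly between $Q_{-T_w}$ and $Q_{T_w}$. So it also has signature $(m,m)$. Choose coordinates $z=(u,s)\in\RR^m\times\RR^m$ on $\Sigma_w$, centered at $w$, in which $q=|du|^2-|ds|^2$, and extend $q$ over $\Sigma_w$ by this formula. By continuity there are $c\in(0,1)$ and $\rho>0$ such that, whenever $|z|\leq\rho$ and $\zeta\in T_z\Sigma_w$, we have $\gamma_z(\pm T_w)\in M_-$ and
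\begin{equation}\label{eqn:sandwich}
Q_{-T_w}(\zeta)+c|\zeta|^2\leq q(\zeta)\leq Q_{T_w}(\zeta)-c|\zeta|^2 .
\end{equation}
We only ever use finitely many regular vectors at a time, and we take the same $c$ and $\rho$ for all of them. We are free to decrease $\rho$.

A \emph{segment} is a pair $(v,\tau)$ with $v\in T^1M$ and $\tau>0$. Its \emph{ends} are $v$ and $v'=\varphi_\tau v$, and its \emph{length} is $\tau$. Let $\alpha$ be the invariant contact form on $T^1M$. In any smooth family of segments,
\begin{equation}\label{eqn:length}
d\tau=\alpha(dv')-\alpha(dv).
\end{equation}

Consider a segment with ends $z=(u,s)\in\Sigma_w$ and $z'=(u',s')\in\Sigma_{w'}$, where $|z|,|z'|<\rho$, and with length $\tau>T_w+T_{w'}$. Let $\zeta\mapsto\zeta'$ be the derivative of the Poincar\'e map along it. Theorem \ref{thm:BG}(1) gives $Q_{T_w}(\zeta)\leq Q_{-T_{w'}}(\zeta')$. Together with \eqref{eqn:sandwich}, this yields
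\begin{equation}\label{eqn:gain}
q(\zeta')-q(\zeta)\geq c\,(|\zeta|^2+|\zeta'|^2).
\end{equation}
Put $\kappa=\sqrt{(1-c)/(1+c)}$ and $\theta=\sqrt\kappa$, so that $0<\kappa<\theta<1$. Then \eqref{eqn:gain} reads
\begin{equation}\label{eqn:cross}
|du|^2+|ds'|^2\leq\kappa^2\,(|ds|^2+|du'|^2).
\end{equation}
As in Shilnikov's cross form of a hyperbolic map, we call $(s,u')$ the \emph{input} of the segment and $(u,s')$ its \emph{output}. We call the segment \emph{admissible} if $|z|,|z'|\leq\rho/4$ and $\tau\geq T_w+T_{w'}+1$.

The next two lemmas hold once $\rho$ is small. Their constants depend on the finitely many sections, but not on the segments. They are proved in Appendix \ref{app}.

\begin{lem}\label{lem:family}
Every admissible segment lies in a smooth family of segments between the same two sections, parametrized by their inputs, which range over the closed ball of radius $\rho/2$ about the original input. In this family, the output is a $\kappa$-Lipschitz function of the input. The length is a $C$-Lipschitz function of the input and stays within $1/2$ of the original length.
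\end{lem}

\begin{lem}[Shadowing]\label{lem:shadowing}
For each $j\in\ZZ$, let an admissible segment from $z_j\in\Sigma_{w_j}$ to $z_j'\in\Sigma_{w_{j+1}}$ be given. Suppose that the \emph{jumps} $e_j=|z_j-z_{j-1}'|$ satisfy $\sum_je_j\leq(1-\kappa)\rho/2$. Then we can replace each segment by a member of its family so that the new segments fit together into one orbit. The $j$-th input changes by at most
$$C\sum_{i\in\ZZ}\theta^{|i-j|}e_i .$$
\end{lem}

\subsection{Tame loops}
Near each regular vector under consideration, fix a smooth local section $\be$ of $FM\to T^1M$. For a segment $(v,\tau)$ whose ends are near such vectors, define its \emph{transport} $P(v,\tau)\in G$ by
$$\Phi_\tau(\be(v))=\be(v')\,P(v,\tau).$$
The derivative of $\Phi_\tau$ has norm at most $Ce^{C\tau}$. Hence the transport is $Ce^{C\tau}$-Lipschitz on the family of an admissible segment of length $\tau$. We single out sequences of segments for which there is a bound independent of the length.

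\begin{dfn}[Tame passages and tame loops]\label{dfn:tame}
Let $w$ and $w'$ be regular. A \emph{tame passage} from $w$ to $w'$ with \emph{value} $P\in G$ is a sequence of segments $(v_k,\tau_k)$ with the following properties.
\begin{itemize}
\item $v_k\to w$, $v_k'\to w'$, $P(v_k,\tau_k)\to P$ and $\tau_k\geq T_w+T_{w'}+2$.
\item There are $\delta,C>0$, independent of $k$, such that
$$|dP|\leq C(|dv|+|dv'|)$$
along every piecewise smooth path of segments that starts at some $(v_k,\tau_k)$ and whose two ends trace curves of length at most $\delta$.
\end{itemize}
A \emph{tame loop} at $w$ consists of regular vectors $w=w_0,w_1,\dots,w_p=w$ and, for each $i$, a tame passage from $w_{i-1}$ to $w_i$ with value $P_i$. Its \emph{value} is $P_p\cdots P_1$. Its \emph{$k$-th stage} consists of the $k$-th segments of the $p$ passages, and $\ell_k$ denotes their total length.
\end{dfn}

\begin{rmk}
Suppose that $w$ is regular and $\varphi_\tau w=w$ with $\tau\geq2T_w+2$. Then the constant sequence $(w,\tau)$ is a tame loop, by \eqref{eqn:length} and the smoothness of $P$ near $(w,\tau)$.
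\end{rmk}

\subsection{Eigenfunctions and tame loops}
\begin{prop}\label{prop:key}
Suppose that the geodesic flow is ergodic. Let $\chi$ be a unitary representation of $G$ on a finite-dimensional space $V$, and let $\lambda\in\RR$. Suppose that there is a nonzero $F\in L^2(FM,V)$ such that
\begin{equation}\label{eqn:eigen}
F\circ\Phi_t=e^{i\lambda t}F\quad\text{and}\quad F(\omega A)=\chi(A)^{-1}F(\omega)\qquad(t\in\RR,\ A\in G).
\end{equation}
Let finitely many tame loops at a regular vector $w$ be given, with values $P^{(a)}$ and lengths $\ell_k^{(a)}$. Then there is a unit vector $\xi\in V$ such that, along some subsequence of $k$,
$$e^{i\lambda\ell_k^{(a)}}\chi(P^{(a)})\,\xi\longrightarrow\xi\qquad\text{for every }a.$$
\end{prop}

\begin{proof}
\textbf{Step 1: time averages.} Choose a continuous map $H:FM\to V$ that has the same $G$-equivariance as $F$ and is not orthogonal to $F$. Put
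$$H^+(\omega)=\lim_{S\to\infty}\frac1S\int_0^Se^{-i\lambda t}H(\Phi_t\omega)\,dt,\qquad H^-(\omega)=\lim_{S\to\infty}\frac1S\int_{-S}^0e^{-i\lambda t}H(\Phi_t\omega)\,dt .$$
By the ergodic theorems, both limits exist almost everywhere and equal the projection of $H$ to the $\lambda$-eigenspace, which is nonzero. They satisfy \eqref{eqn:eigen} wherever they exist. Thus $|H^+|$ is an invariant function on $T^1M$, and we scale $H$ so that $|H^+|=1$ almost everywhere.

Let $\Omega\subset T^1M$ be the set of vectors over which $H^+$ and $H^-$ exist, agree and have norm one. It is invariant and has full measure. For $v\in\Omega$ in the domain of $\be$, put $\xi(v)=H^\pm(\be(v))$. For a segment $(v,\tau)$ with $v\in\Omega$, we then have
\begin{equation}\label{eqn:cocycle}
\xi(v')=e^{i\lambda\tau}\chi(P(v,\tau))\,\xi(v).
\end{equation}

\textbf{Step 2: a typical past and a typical future.} Fix sections at all the regular vectors occurring in the loops. Take $\rho$ so small that two successive radial deformations in families from Lemma \ref{lem:family} move the ends of a segment along curves shorter than all the constants $\delta$ of the given passages. Fix $\varepsilon>0$ much smaller than $\rho$, and let $D=\{z\in\Sigma_w:|z|\leq\varepsilon\}$.

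Almost every orbit visits a flow box over $D$ with positive limiting frequency in both time directions. Start such an orbit at a point of $D$. Cut its future into segments, each ending at the first return to $D$ that takes time at least $2T_w+2$. Each segment spends a bounded time in the flow box. The existence of a positive limiting frequency therefore shows that the lengths $\tau_1^+,\tau_2^+,\dots$ satisfy
\begin{equation}\label{eqn:returns}
\tau_1^++\dots+\tau_i^+=O(i)\qquad\text{and}\qquad\tau_i^+=o(i).
\end{equation}
The past can be cut in the same way.

By \eqref{eqn:gain}, a positive value of $q$ is multiplied by at least $1+c$ along each segment. So \eqref{eqn:returns} shows that every nonzero vector in the $m$-dimensional space $\{ds=0\}$ grows exponentially. There are thus $m$ positive Lyapunov exponents and, by reversing time, $m$ negative ones. We apply Fact \ref{fact:Pesin} with $Z=T^1M\setminus\Omega$. After sliding along orbits, we obtain $v^-,v^+\in D$ that satisfy its conclusions, and such that the past of $v^-$ and the future of $v^+$ are cut as above. From now on, constants may depend on everything chosen so far, but not on the integer $N$ below.

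\textbf{Step 3: a first orbit.} Let $N$ be large. Choose $k=k(N)\geq N$ so that, in the $k$-th stage of every loop, all ends lie within $N^{-2}$ of the centers of their sections. List in order
\begin{center}
the past of $v^-$,\quad $2N$ copies of the $k$-th stage of the first loop,\quad the future of $v^+$.
\end{center}
The jumps add up to at most $2\varepsilon+O(1/N)$, so Lemma \ref{lem:shadowing} gives an orbit. Since $\varepsilon$ is small compared with $\rho$, its segments are again admissible. Let $y\in\Sigma_w$ be its point between the $N$-th and the $(N+1)$-st copy. The two jumps of size about $\varepsilon$ are at least $N$ places away from $y$, and all other jumps are at most $2N^{-2}$. Hence
$$|y|\leq C\eta_N,\qquad\text{where }\eta_N=\theta^N+N^{-2}.$$

We claim that $y\in\Omega$. Only finitely many jumps are nonzero. So the ends and the length of the segment that replaces the $i$-th segment of $v^+$ differ from the original ones by $O(\theta^i)$. Along that segment, distances grow by a factor at most $Ce^{C\tau_i^+}$. By \eqref{eqn:returns} we get $y\in W^{cs}(v^+)$, and likewise $y\in W^{cu}(v^-)$.

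If this intersection were not transverse, some nonzero vector of $T_y\Sigma_w$ would tend to zero under the successive Poincar\'e maps in both time directions. By \eqref{eqn:gain}, the values of $q$ on its images would form a strictly increasing bi-infinite sequence with limit zero at both ends, which is impossible. So $y\in\Omega$ by Fact \ref{fact:Pesin}(2).

\textbf{Step 4: inserting a loop.} Fix $a$. Take the list of segments of the orbit of $y$, and insert the $k$-th stage of the $a$-th loop at $y$. The jumps now add up to at most $C\eta_N$, and they all occur at the inserted segments. Lemma \ref{lem:shadowing} gives a second orbit, which lies in $\Omega$ by the argument of Step 3.

Let $y^-,y^+\in\Sigma_w$ be the points of the second orbit at which the inserted part begins and ends. By Lemma \ref{lem:family} and tameness, the length of this part is $\ell_k^{(a)}+o(1)$ and its transport is $P^{(a)}+o(1)$ as $N\to\infty$. So \eqref{eqn:cocycle} gives
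\begin{equation}\label{eqn:middle}
\xi(y^+)=e^{i\lambda\ell_k^{(a)}}\chi(P^{(a)})\,\xi(y^-)+o(1).
\end{equation}

\textbf{Step 5: comparing the two orbits.} Let $\tau_j$ and $P_j$ be the length and the transport of the $j$-th segment after $y$. Let $\tilde\tau_j$ and $\tilde P_j$ be those of the $j$-th segment after $y^+$. The inputs of these two segments differ by at most $C\eta_N\theta^j$.

If the segments come from a copy of the first loop, then tameness and the choice of $\rho$ give $|P_j-\tilde P_j|\leq C\eta_N\theta^j$. Otherwise they come from the $i$-th segment of $v^+$ for some $i\leq j$. In that case we lose a further factor $Ce^{C\tau_i^+}$, which is at most $C\theta^{-j/4}$ by \eqref{eqn:returns}. In both cases
\begin{equation}\label{eqn:summable}
|\tau_j-\tilde\tau_j|+|P_j-\tilde P_j|\leq C\eta_N\theta^{3j/4}.
\end{equation}
Since the matrices are orthogonal, the limits
$$t_*=\sum_{j\geq1}(\tau_j-\tilde\tau_j),\qquad A=\lim_{j\to\infty}(\tilde P_j\cdots\tilde P_1)^{-1}(P_j\cdots P_1)$$
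exist and are approached at rate $\theta^{3j/4}$. Moreover $|t_*|+|A-I|\leq C\eta_N$.

The frames $\Phi_{t+t_*}(\be(y))$ and $\Phi_t(\be(y^+)A)$ are at distance $O(\theta^{3j/4})$ at the end of the $j$-th segment. For fixed $N$ and large $j$, the next segment expands this distance by a factor at most $C\theta^{-j/4}$. So the distance tends to zero as $t\to\infty$. The forward averages of $H$ along the two frames therefore agree:
$$e^{i\lambda t_*}\xi(y)=\chi(A)^{-1}\xi(y^+).$$
Hence $|\xi(y^+)-\xi(y)|\leq C\eta_N$. The same argument in backward time, with $H^-$ in place of $H^+$, gives $|\xi(y^-)-\xi(y)|\leq C\eta_N$.

The unit vector $\xi(y)$ depends on $N$ but not on $a$. Let $\xi$ be a limit of these vectors along a subsequence of $N$. The proposition now follows from \eqref{eqn:middle}.
\end{proof}

\subsection{The criterion}
A flow is Bernoulli if and only if its time-one map is \cite{Orn74}. We also use the theorem of Rudolph \cite{Rud78} that a weakly mixing compact group extension of a Bernoulli transformation of finite entropy is Bernoulli.

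\begin{thm}\label{thm:criterion}
Let $M$ be closed, connected, oriented and nearly nonpositively curved, with Bernoulli geodesic flow. The frame flow is Bernoulli if one of the following holds.
\begin{enumerate}
\item $n\geq4$, and there is a regular vector $w$ such that every element of $G$ is the value of a tame loop at $w$.
\item $n=3$, and there are two closed geodesics with regular tangent vectors whose lengths $L_1,L_2$ and holonomy angles $\psi_1,\psi_2$ satisfy
\begin{equation}\label{eqn:nonresonant}
\psi_1L_2-\psi_2L_1\notin2\pi(\QQ L_1+\QQ L_2).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The map $\Phi_1$ is a $G$-extension of $\varphi_1$, so it suffices to show that the frame flow is weakly mixing. An eigenspace of the frame flow in $L^2(FM)$ is $G$-invariant, and so it is a sum of finite-dimensional irreducible representations. Suppose that all of these are trivial. Then every eigenfunction comes from $T^1M$, and it is constant because the geodesic flow is weakly mixing.

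A basis of an irreducible summand gives a nonzero solution of \eqref{eqn:eigen} with $\chi$ irreducible, and $\chi$ is trivial only if the summand is. It remains to show that such a $\chi$ must be trivial.

In case (1), choose finitely many tame loops whose values generate a dense subgroup of $G$. By Proposition \ref{prop:key}, these values have a common eigenvector $\xi$. The line $\CC\xi$ is then $G$-invariant, so $\chi$ is a character. Since $n-1\geq3$, the group $\SO(n-1)$ has no nontrivial characters.

In case (2), $\chi$ sends the rotation by $\psi$ to $e^{id\psi}$ for some $d\in\ZZ$. By the remark after Definition \ref{dfn:tame}, the $l$-fold iterate of either closed geodesic is a tame loop for all large $l$. Proposition \ref{prop:key} gives $e^{il(\lambda L_j+d\psi_j)}=1$ for all large $l$. Therefore $\lambda L_j+d\psi_j\in2\pi\ZZ$ for $j=1,2$. Eliminating $\lambda$, we get $d(\psi_1L_2-\psi_2L_1)\in2\pi(\ZZ L_1+\ZZ L_2)$, and \eqref{eqn:nonresonant} forces $d=0$.
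\end{proof}

\section{The Bernoulli property of frame flow on products of spheres}\label{sect:spheres}
In this section $M$ is a product of spheres of total dimension $n\geq4$.

\subsection{The metric}
Let $\TT^n=(\RR/2\pi\ZZ)^n$. For $1\leq i\leq n-1$, put $c_i=0$ if $i$ is odd and $c_i=\pi/2$ if $i$ is even.

\begin{thm}[Burns, Gedeon and Ruan {\cite[Sections 2, 4 and 5.3]{BGR26}}]\label{thm:BGR}
There are a smooth map $\Pi:\TT^n\to M$ and a smooth metric $g$ on $M$ with the following properties.
\begin{enumerate}
\item The metric $g$ is nearly nonpositively curved and its geodesic flow is Bernoulli.
\item We have
$$\Pi^*g=\sum_{j=1}^ndx_j^2+\sum_{i=1}^{n-1}\big(g_i-dx_i^2-dx_{i+1}^2\big),$$
where $g_i$ is a tensor on the $(x_i,x_{i+1})$-torus. It is Euclidean outside the four discs of radius $\pi/10$ centered at the points of $(c_i+\pi\ZZ)^2$.
\item The tensor $g_i$ is the same on these four discs. In polar coordinates it is the pullback of an extended cap under a map that reparametrizes the radius and multiplies the angle by $1$ or $2$.
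\item The map $\Pi$ is a local diffeomorphism at every point at which no pair $(x_i,x_{i+1})$ is the center of one of its discs.
\end{enumerate}
\end{thm}

\begin{rmk}
The coordinates of \cite{BGR26} are $\theta_j=\pi/2-x_j$ for odd $j$ and $\theta_j=x_j$ for even $j$. The supports of the $i$-th and $(i+1)$-st correction terms in (2) are disjoint. Each of the reflections $x_j\mapsto-x_j$ and $x_j\mapsto\pi-x_j$ preserves $\Pi^*g$.
\end{rmk}

We shall prove the following more precise form of Theorem \ref{thm:main}(1) for $n\geq4$.

\begin{thm}\label{thm:spheres}
The frame flow of the metric $g$ of Theorem \ref{thm:BGR} is Bernoulli.
\end{thm}

In each disc, call the preimage of the boundary of the cap the \emph{neck}. It is a closed geodesic. Outside the neck we can write
$$g_i=dr^2+f_i(r)^2d\phi^2,$$
where $r$ is the distance to the neck and $\phi$ is the Euclidean polar angle. Here $f_i'(0)=0$, and $f_i''>0$ between the neck and the edge of the disc. Beyond the edge, $f_i$ is the Euclidean radius. In particular
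$$b_i:=f_i(0)<\pi/10 .$$

Let $X\subset\TT^n$ be the open set on which every pair $(x_i,x_{i+1})$ lies strictly outside its four necks. Locally, $X$ is a product of nonpositively curved surfaces and a flat factor. The map $\Pi$ is a local isometry from $X$ into $M_-$. All the geodesics that we construct lie in $X$, and we apply the words regular and tame to them by way of $\Pi$. At points outside all the closed discs, we write parallel transport as a matrix in the coordinate frame $\partial/\partial x_1,\dots,\partial/\partial x_n$.

\subsection{Two product regions}
Call $\{i,i+1\}$ an \emph{odd pair} or an \emph{even pair} according to the parity of $i$. Define
\begin{align*}
B_{\rm o}&=\{x\in X:|x_j|<2\pi/5\text{ for every }j\text{ in an odd pair}\},\\
B_{\rm e}&=\{x\in X:|x_j-\pi/2|<2\pi/5\text{ for every }j\text{ in an even pair}\}.
\end{align*}
Every pair shares an index with a pair of the other parity, and $2\pi/5+\pi/10=\pi/2$. So $B_{\rm o}$ meets no disc with even $i$, and $B_{\rm e}$ meets no disc with odd $i$. Each of the two regions is therefore a Riemannian product with the following factors.
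\begin{itemize}
\item Each pair $\{i,i+1\}$ of the relevant parity gives a \emph{surface factor}. It is a square containing the single disc centered at $(c_i,c_i)$, with the neck and its inside removed.
\item Each remaining index gives a \emph{circle factor}.
\end{itemize}
For even $n$, the circle factors of $B_{\rm e}$ have indices $1$ and $n$, and $B_{\rm o}$ has none. For odd $n$, the region $B_{\rm e}$ has the circle factor with index $1$, and $B_{\rm o}$ has the one with index $n$.

Consider a vector $(x,v)$ whose component in the $i$-th surface factor is nonzero and based outside the closed disc. Its \emph{moment} in that factor is
$$\mu_i(x,v)=\frac{(x_i-c_i)v_{i+1}-(x_{i+1}-c_i)v_i}{(v_i^2+v_{i+1}^2)^{1/2}} .$$
This is the Clairaut constant $f_i^2\dot\phi$ of the corresponding unit speed geodesic of the factor. We call the component \emph{incoming} or \emph{outgoing} according as $\dot r<0$ or $\dot r>0$. Along the geodesic we have $\dot r^2=1-\mu_i^2/f_i^2$. So an incoming geodesic with $|\mu_i|=b_i$ spirals toward the neck forever, while one with $|\mu_i|>b_i$ turns around before the neck and goes out again.

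\begin{lem}\label{lem:passage}
Let $B$ be $B_{\rm o}$ or $B_{\rm e}$. Let $w=(x,v)$ and $w'=(x',v')$ be regular unit vectors based in $B$ outside the closed discs. Assume the following.
\begin{itemize}
\item In each surface factor, $w$ is incoming and $w'$ is outgoing. They have the same speed there, and the same moment, which is $b_i$ or $-b_i$.
\item In each circle factor, $w$ and $w'$ have the same nonzero velocity.
\end{itemize}
Then there is a tame passage from $w$ to $w'$. Its parallel transports converge to the matrix that is the identity on the circle factors and, on each surface factor, is the rotation taking the component of $v$ to that of $v'$.
\end{lem}

\begin{proof}
Fix a surface factor, and suppose for definiteness that the moment is $+b_i$. For $b$ slightly larger than $b_i$, follow the incoming unit speed geodesic with moment $b$ from the projection of $x$. Stop it when it is outgoing and at the same radius as the projection of $x'$. Let $\ell(b)$ be its length and $\Theta(b)$ the total change of $\phi$ along it. Both depend continuously on $b$, and $\ell(b)\to\infty$ as $b\downarrow b_i$.

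For each $r_0>0$, the time that this geodesic spends in $\{r\geq r_0\}$ stays bounded as $b\downarrow b_i$. Since $\dot\phi=b/f_i^2$, it follows that $\Theta(b)/\ell(b)\to1/b_i$. Let $\Theta_0$ be the difference between the polar angles of the projections of $x'$ and $x$. For every large integer $l$ there is a value of $b$ with $\Theta(b)=\Theta_0+2\pi l$, and these values tend to $b_i$. We obtain geodesics from the projection of $x$ to that of $x'$, whose initial and final directions converge to those of $v$ and $v'$. Their lengths tend to infinity, and the ratio of consecutive lengths tends to one. In a circle factor we get geodesics with the same properties by going around $l$ extra times.

Now let $k$ be a large integer. In each factor choose one of these geodesics, in such a way that its length divided by $k$ converges to the speed of $w$ in that factor. Traverse them all in time $k$. The result is a geodesic of $B$ whose speed tends to one. After rescaling to unit speed, we have segments whose ends converge to $w$ and $w'$ and whose lengths tend to infinity.

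Take any segment in $B$ whose ends are close to $w$ and $w'$. Parallel transport along it respects the product decomposition and is the identity on the circle factors. On a surface factor it is an orientation-preserving isometry between Euclidean planes that takes the initial velocity to the final velocity. So the transport is one fixed smooth function of the two ends. This identifies the limit. It also gives the derivative bound in Definition \ref{dfn:tame}, provided that a path of segments which starts in $B$, and whose ends stay close to $w$ and $w'$, cannot leave $B$.

Lying in $B$ is an open condition along such a path, and we check that it is also closed. The projection of a segment in $B$ to a surface factor is straight outside the disc. It therefore lies in the convex hull of the closed disc and its two endpoints, which stays in a compact subset of the open square. So a limit of such segments cannot reach the boundary of a square. Nor can it touch a neck. If it did, its projection would be tangent to that closed geodesic and so would coincide with it, although its endpoints are outside the disc.
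\end{proof}

\subsection{Geodesics joining the two regions}
Let $v_0=(1,\dots,1)/\sqrt n$. The cube $K=(\pi/10,2\pi/5)^n$ lies in $B_{\rm o}\cap B_{\rm e}$ and outside all the closed discs.

\begin{lem}\label{lem:lines}
There are signs $\epsilon_1,\dots,\epsilon_{n-1}$ and an open neighborhood $\cV$ of $v_0$ in the unit sphere with the following property. For each $v\in\cV$ there are points $x^+(v),x^-(v)\in K$ such that the vectors $w^\pm(v)=(x^\pm(v),v)$ satisfy:
\begin{enumerate}
\item $\mu_i(w^\pm(v))=\pm\epsilon_ib_i$ for every $i$;
\item $w^\pm(v)$ is incoming in the surface factors of $B_{\rm e}$ and outgoing in those of $B_{\rm o}$;
\item $w^\pm(v)$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
We take $\cV$ inside the set where all $v_j>0$. Put $x_1=\pi/4$. Given the signs, the equations in (1) determine $x_2,\dots,x_n$ in turn as continuous functions of $v$. At $v=v_0$ they read
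$$x_i-x_{i+1}=\pm\sqrt2\,\epsilon_ib_i .$$
Choose the signs in turn so that, for $x^+(v_0)$, the step from $x_i$ to $x_{i+1}$ is directed toward $\pi/4$; either sign will do when $x_i=\pi/4$. By induction, $|x_j-\pi/4|\leq\sqrt2\,\pi/10<3\pi/20$ for all $j$. The deviations from $\pi/4$ for $x^-(v_0)$ are the negatives of these. Hence $x^\pm(v)\in K$ for $v$ near $v_0$. This proves (1), and (2) follows from $0<x_j<\pi/2$ and $v_j>0$.

By (1) and (2), the geodesic $\gamma$ of $w^\pm(v)$ stays in $B_{\rm e}$ for $t\geq0$ and in $B_{\rm o}$ for $t\leq0$. In each case it spirals toward the neck in every surface factor. Choose $T$ so large that all the surface factors have entered their negatively curved annuli by the times $\pm T$.

Let $Y$ be a perpendicular Jacobi field with $\langle Y,Y'\rangle(-T)\geq\langle Y,Y'\rangle(T)$. The curvature along $\gamma$ is nonpositive, and
$$\langle Y,Y'\rangle'=|Y'|^2-\langle R(Y,\gamma')\gamma',Y\rangle .$$
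So on $[-T,T]$ the field $Y$ is parallel and the curvature term vanishes. In each surface factor, the component of $Y$ is then proportional to the velocity at a point of negative curvature. Being parallel, it is also proportional to the velocity at $t=0$. Thus $(Y_i(0),Y_{i+1}(0))$ is a multiple of $(v_i,v_{i+1})$ for every $i$, odd or even. Since no $v_j$ vanishes, $Y(0)$ is a multiple of $v$. As $Y$ is perpendicular and parallel, $Y=0$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:spheres}}
Let $T_{\rm e}\subset\SO(n)$ be the group of matrices that rotate the coordinate plane of each even pair and fix the remaining axes. Define $T_{\rm o}$ in the same way with the odd pairs.

Let $\sigma_{\rm e}$ be the map that applies $x_j\mapsto\pi-x_j$ in every circle factor of $B_{\rm e}$. Let $\sigma_{\rm o}$ be the map that applies $x_j\mapsto-x_j$ in every circle factor of $B_{\rm o}$. These are isometric involutions of $X$ that move disjoint sets of coordinates, so $\sigma=\sigma_{\rm e}\sigma_{\rm o}$ is an involution as well. We use the same letters for their linear parts, and we write $-w$ for the reverse of a vector $w$. Reversals and reflections of the vectors $w^\pm(v)$ are regular, by the proof of Lemma \ref{lem:lines}.

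Reversing a vector changes the sign of its moments and exchanges incoming with outgoing. So Lemmas \ref{lem:passage} and \ref{lem:lines} give the following tame passages whenever $v$ and $Av$ lie in $\cV$.
\begin{itemize}
\item For $A\in T_{\rm e}$, a passage in $B_{\rm e}$ from $w^+(v)$ to $-\sigma_{\rm e}w^-(Av)$, with limiting parallel transport $-\sigma_{\rm e}A$.
\item For $A\in T_{\rm o}$, a passage in $B_{\rm o}$ from $-w^-(v)$ to $\sigma_{\rm o}w^+(Av)$, with limiting parallel transport $-\sigma_{\rm o}A$.
\end{itemize}
Indeed, in both cases the stated matrix is the identity on the circle factors, is a rotation on each surface factor, and takes the initial velocity to the final one.

Follow a passage of the first kind, with matrix $A_1$, by the image under $\sigma_{\rm e}$ of a passage of the second kind, with matrix $A_2$. This leads from $w^+(v)$ to $\sigma w^+(A_2A_1v)$, with limiting parallel transport
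$$\big(\sigma_{\rm e}(-\sigma_{\rm o}A_2)\sigma_{\rm e}^{-1}\big)(-\sigma_{\rm e}A_1)=\sigma A_2A_1 .$$
Follow this by the image under $\sigma$ of another such pair of passages. Since $\sigma^2=I$, the four passages lead from $w^+(v)$ to $w^+(A_4A_3A_2A_1v)$, with limiting parallel transport $A_4A_3A_2A_1$.

Now consider a product $A=A_{4p}\cdots A_1$ whose factors lie alternately in $T_{\rm e}$ and $T_{\rm o}$, starting with $A_1\in T_{\rm e}$. Suppose that
\begin{equation}\label{eqn:partial}
A_l\cdots A_1v_0\in\cV\ \text{ for all }l,\qquad\text{and}\qquad Av_0=v_0 .
\end{equation}
Repeating the construction $p$ times gives a tame loop at $w^+(v_0)$ with limiting parallel transport $A$.

Every element of the stabilizer of $v_0$ has such a factorization. To see this, let $W$ be the component of the identity in the open set $\{A\in\SO(n):Av_0\in\cV\}$. It contains the stabilizer, which is connected. The infinitesimal rotations of the planes $(x_i,x_{i+1})$, $1\leq i\leq n-1$, generate the Lie algebra $\mathfrak{so}(n)$. By the Chow--Rashevskii theorem, every element of $W$ is joined to the identity, inside $W$, by finitely many flow lines of the corresponding right-invariant vector fields. This writes the element as a product of elements of $T_{\rm e}\cup T_{\rm o}$ with all partial products in $W$. Inserting identity matrices makes the product alternate and makes the number of factors divisible by four. For elements of the stabilizer we obtain \eqref{eqn:partial}.

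The frame $\be(w^+(v_0))$ identifies the stabilizer of $v_0$ with $G$. So every element of $G$ is the value of a tame loop at $w^+(v_0)$. Theorem \ref{thm:spheres} follows from Theorem \ref{thm:BGR}(1) and Theorem \ref{thm:criterion}(1). \qed

\section{The Bernoulli property of frame flow on three-manifolds}\label{sect:three}
In this section $M$ is a closed, connected, orientable three-manifold.

\subsection{The metric}
We start from the construction of Katok and Burns \cite{KB94}, which we recall in the form that we need. By Myers \cite{Mye82} and Thurston's hyperbolization theorem \cite{Thu82}, $M$ contains a knot whose complement has a complete hyperbolic metric of finite volume. Choose two primitive closed geodesics $\gamma_1,\gamma_2$ of this metric with different images, and a cusp neighborhood disjoint from both. For a suitable $a>0$, this neighborhood is
$$(-\infty,4]\times\RR^2/\Lambda,\qquad dr^2+a^2e^{2r}(d\phi^2+dz^2),$$
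where the lattice vector $(2\pi,0)\in\Lambda$ is the meridian of the knot.

Take an extended cap, and write its metric just outside the cap as $dr^2+f(r)^2d\phi^2$ with $r\geq0$. After scaling the cap down, we can extend $f$ from a small interval $[0,r_0]$ to $[0,4]$ so that $f''>0$ for $r>0$ and $f=ae^r$ for $r\geq3$. Choose also a smooth function $h>0$ that is constant for $r\leq1$, satisfies $h''>0$ for $r>1$, and equals $ae^r$ for $r\geq3$. Both convex interpolations exist because the slope of the relevant chord lies strictly between the slopes at its ends. For $f$ this holds once $f(r_0)$ and $f'(r_0)$ are small, and for $h$ it holds with $h(1)=ae^3/2$.

Replace the cusp by $[0,4]\times\RR^2/\Lambda$ with the metric
$$dr^2+f(r)^2d\phi^2+h(r)^2dz^2 .$$
Close it up along $r=0$ with the quotient of $(\text{cap})\times\RR$ by $\Lambda/\ZZ(2\pi,0)$, which acts by screw motions. This gives a smooth metric $g_0$ on $M$.

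For $r>0$ the curvature operator is diagonal, with eigenvalues $-f''/f$, $-h''/h$ and $-f'h'/(fh)$. Let $S$ be the closed solid torus bounded by $r=1$, and let $U=M\setminus S$. Then all sectional curvatures are negative on $U$ and nonpositive for $r>0$. The interior of $S$ is locally the product of an extended cap and a line. In particular $g_0$ is nearly nonpositively curved.

\begin{lem}\label{lem:stable}
Let $g$ be a smooth metric that agrees with $g_0$ outside a compact subset of $U$ and is negatively curved on $U$. Then $g$ is nearly nonpositively curved and its geodesic flow is Bernoulli.
\end{lem}

\begin{proof}
The first assertion is clear. A geodesic that never meets $U$ stays in $S$, and so it projects to a complete geodesic in the disc factor. The circumference of the circles about the center of this disc has positive radial derivative, except at the boundary of the cap, where the derivative is zero. So the distance to the center is convex along the projected geodesic. Being bounded, this distance is constant. The projection is therefore a point or the boundary of the cap.

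The unit vectors whose geodesics miss $U$ are thus the vectors over $S$ in the $z$-direction and the vectors tangent to the torus $r=0$. They form two compact three-dimensional submanifolds, the first with boundary, of the connected five-dimensional manifold $T^1M$. Their complement is connected and has full measure, so Theorem \ref{thm:BG}(2) applies.
\end{proof}

\subsection{Changing the holonomy of a closed geodesic}
\begin{lem}\label{lem:twist}
For all sufficiently small $\beta_1,\beta_2\in\RR$ there is a metric $g$ as in Lemma \ref{lem:stable} with the following property. Each $\gamma_j$ is a closed geodesic of $g$ with unchanged length, and its holonomy angle is changed by $\beta_j$.
\end{lem}

\begin{proof}
The union $\gamma_1\cup\gamma_2$ has finitely many multiple points. Choose a point of $\gamma_j$ that is not one of them. Take oriented Fermi coordinates $(t,y_1,y_2)$ on a small neighborhood of it in $U$, which meets $\gamma_1\cup\gamma_2$ only in the axis $y=0$. We take the two neighborhoods disjoint. Let $\nu$ be a smooth function with compact support in this neighborhood and with $\int\nu(t,0)\,dt=1$. Change the coefficients of the metric by
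$$g_{ty_1}=(g_0)_{ty_1}+\beta_j\nu y_2,\qquad g_{ty_2}=(g_0)_{ty_2}-\beta_j\nu y_1,$$
and leave the other coefficients as they are. The metric is unchanged at the points of the axis. There the Christoffel symbols give
$$\nabla_{\partial_t}\partial_t=0,\qquad\nabla_{\partial_t}\partial_{y_1}=-\beta_j\nu\,\partial_{y_2},\qquad\nabla_{\partial_t}\partial_{y_2}=\beta_j\nu\,\partial_{y_1}.$$
So $\gamma_j$ remains a unit speed geodesic, and parallel transport along it gains a rotation by $\beta_j$. For small $\beta_j$ the curvature remains negative on $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The set on the right of \eqref{eqn:nonresonant} is countable. By Lemma \ref{lem:twist} we can therefore choose $g$ so that $\gamma_1$ and $\gamma_2$ satisfy \eqref{eqn:nonresonant}. They lie in the negatively curved set $U$, so their tangent vectors are regular. Lemma \ref{lem:stable} and Theorem \ref{thm:criterion}(2) show that the frame flow of $g$ is Bernoulli.

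This proves Theorem \ref{thm:main}(2), which includes the three-dimensional products of spheres. The remaining cases of Theorem \ref{thm:main}(1) are Theorem \ref{thm:spheres}. \qed

\appendix
\section{Proofs of the shadowing lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:family}}
Let $\mathcal{S}$ be the set of triples $(z,z',\tau)\in\Sigma_w\times\Sigma_{w'}\times\RR$ such that
$$|z|<\rho,\qquad|z'|<\rho,\qquad\tau>T_w+T_{w'},\qquad\varphi_\tau z=z' .$$
Since the sections are transverse to the flow, $\mathcal{S}$ is a manifold of dimension $2m$ on which $z$ is a local coordinate. By \eqref{eqn:cross}, a tangent vector to $\mathcal{S}$ with zero input has zero output, and so it vanishes. Hence the input map $\mathcal{S}\to\RR^{2m}$ is a local diffeomorphism.

Start at an admissible segment, and lift a straight path of length at most $\rho/2$ from its input. By \eqref{eqn:cross}, each of $z$ and $z'$ moves along a curve of length at most $\rho/\sqrt2$. So along the lift
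$$|z|,\,|z'|\leq\rho/4+\rho/\sqrt2<\rho .$$
By \eqref{eqn:length}, $\tau$ changes by at most $C\rho$, which is at most $1/2$ when $\rho$ is small. The lift therefore stays in a compact subset of $\mathcal{S}$, and it exists along the whole path.

These lifts solve a differential equation that depends smoothly on the endpoint of the path. They thus define a smooth inverse of the input map over the ball of radius $\rho/2$. The ball is convex, so the Lipschitz bounds follow from \eqref{eqn:cross} and \eqref{eqn:length}. \qed

\subsection{Proof of Lemma \ref{lem:shadowing}}
Let $x_j^0$ be the input of the $j$-th segment. Let $(U_j,S_j)$ be the output in its family, as a function of the input. Extend this function to $\RR^{2m}$ by composing it with the nearest point projection onto the ball. It is still $\kappa$-Lipschitz. For a sequence of inputs $x=(x_j)$, put
$$\cF(x)_j=\big(S_{j-1}(x_{j-1}),\,U_{j+1}(x_{j+1})\big).$$
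If every $x_j$ lies in its ball, then the corresponding segments fit together exactly when $\cF(x)=x$.

Each component of each output occurs once in $\cF(x)$. Hence
$$\|\cF(x)-\cF(\tilde x)\|_{\ell^2}\leq\kappa\|x-\tilde x\|_{\ell^2},\qquad\|\cF(x^0)-x^0\|_{\ell^2}^2=\sum_je_j^2 .$$
So $\cF$ has a fixed point $x\in x^0+\ell^2$, and $\|x-x^0\|_{\ell^2}\leq(1-\kappa)^{-1}\sum_je_j\leq\rho/2$. In particular every $x_j$ lies in its ball, and we have an orbit.

For the estimate, fix $j$ and use the norm $\|x\|_*^2=\sum_i\theta^{2|i-j|}|x_i|^2$. The map $\cF$ moves each output by only one index. So it is Lipschitz in this norm with constant $\kappa/\theta=\theta$. Therefore
$$|x_j-x_j^0|\leq\|x-x^0\|_*\leq\frac{\|\cF(x^0)-x^0\|_*}{1-\theta}\leq C\sum_i\theta^{|i-j|}e_i ,$$
as required. \qed

\end{document}
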